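\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}_{L,M}}
\newcommand{\Ub}{\overline{\mathcal{U}}_{L,M}}
\newcommand{\A}{\mathcal{A}_\alpha}
\newcommand{\dO}{\partial\Omega}
\newcommand{\dn}{\partial_\nu}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\title{\bf Optimality of Rellich densities for the Neumann traces of Dirichlet eigenfunctions: a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of choosing a density of prescribed mass on the boundary of a convex or $\mathcal{C}^{1,1}$ domain so as to maximize the least boundary energy of the Dirichlet eigenfunctions. A theorem of Privat, Tr\'elat and Zuazua asserts that the Rellich densities are optimal. Their argument quotes the local Weyl law at the boundary.

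We give a short proof that does not rely on this law. We compare the domain with half-spaces, balls and spherical shells by the maximum principle. The Rellich identity, together with the ordinary Weyl law, then determines the required limits. No parametrix, special function or Tauberian theorem is used.

We also give short proofs of the accompanying results on bounded densities: the optimality threshold for Rellich densities, the no-gap theorem, and the generic {\it bang-bang} property of the truncated problem.
\end{abstract}

\noindent\textbf{Keywords:} Rellich identity, heat kernel, boundary observability, shape optimization, Lyapunov convexity theorem.

\medskip

\noindent\textbf{AMS classification:} 35P20, 35K08, 49K20, 93B07.

\section{Introduction}

\subsection{Motivation}

This article concerns the way in which the Dirichlet eigenfunctions of a domain distribute their energy along its boundary. The question arises in the design of boundary sensors for the wave equation and in the shape sensitivity of eigenvalues (see \cite{PTZ}).

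Throughout, $\Omega\subset\R^n$ is a bounded connected open set which is convex or has a $\mathcal{C}^{1,1}$ boundary, and $n\geq2$.\footnote{For $n=1$, each function $g_j$ below equals $2/|\Omega|$, and Theorem \ref{main} is immediate.} We write $\sigma$ for the surface measure and $\nu$ for the outward unit normal. Let $(\phi_j)_{j\geq1}$ be any real orthonormal basis of Dirichlet eigenfunctions, with $-\Delta\phi_j=\lambda_j\phi_j$ and $\lambda_1\leq\lambda_2\leq\cdots$. Set
$$
g_j=\frac{(\dn\phi_j)^2}{\lambda_j},\qquad c_\Omega=\frac{2}{n|\Omega|},
$$
and, for $a\in L^\infty(\dO)$,
$$
\boxed{J_N(a)=\min_{1\leq j\leq N}\int_{\dO}a\,g_j\,d\sigma,\qquad J_\infty(a)=\inf_{j\geq1}\int_{\dO}a\,g_j\,d\sigma.}
$$
The {\it Rellich function} centered at $x_0\in\R^n$ is $a_{x_0}(x)=\langle x-x_0,\nu(x)\rangle$. By Rellich's identity \cite{Rellich} and the divergence theorem,
\begin{equation}\label{rellich}
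\boxed{\int_{\dO}a_{x_0}\,g_j\,d\sigma=2\quad\text{for all }j,\qquad\int_{\dO}a_{x_0}\,d\sigma=n|\Omega|.}
\end{equation}
The main theorem of Privat, Tr\'elat and Zuazua says that no density of the same mass does better.

\begin{theorem}[{\cite[Theorem 1]{PTZ}}]\label{main}
For every $a\in L^\infty(\dO)$,
\begin{equation}\label{ineq}
-\infty<J_\infty(a)\leq\frac{2}{n|\Omega|}\int_{\dO}a\,d\sigma,
\end{equation}
with equality on the right for all real multiples of Rellich functions. Hence, for each $p_0\in\R$, the maximum of $J_\infty$ under the constraint $\int_{\dO}a\,d\sigma=p_0$ is $\frac{2p_0}{n|\Omega|}$, and it is attained at $\frac{p_0}{n|\Omega|}a_{x_0}$ for every $x_0\in\R^n$.
\end{theorem}

The difficulty is to show that some averages of the $g_j$ tend to a constant. In \cite{PTZ} this is quoted, in the form of the convergence of their Ces\`aro means. That boundary Weyl law goes back to Ozawa \cite{Ozawa82,Ozawa93}, who studied smooth domains through Hadamard's variational formula and the short-time expansion of the heat kernel. Hassell and Zelditch \cite[Lemma 1.2 and appendix]{HZ} treated piecewise smooth domains. They use the asymptotic structure of the heat kernel at the smooth part of the boundary, and the Rellich identity to exclude concentration at the corners. For convex $\mathcal{C}^{1,1}$ domains, G\'erard and Leichtnam \cite{GL} related the boundary values to interior semiclassical measures.

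Our observation is that no asymptotic analysis at the boundary is needed. Suitably normalized heat averages $k_t$ of the $g_j$ increase with the domain, and the Rellich identity gives the limit of one integral of $k_t$. On a convex domain one has $k_t\leq1$, and this single integral forces $k_t\to1$. On a spherical shell, the same integral carries the limit from the outer sphere to the inner one. Finally, at each of its boundary points, a $\mathcal{C}^{1,1}$ domain lies between a ball and a shell.

Comparison of heat kernels is classical in the study of the heat trace (Kac \cite{Kac}, van den Berg \cite{vdB}), and the idea of combining heat averages with the Rellich identity appears in \cite{HZ}. What we add is that these two tools suffice, and that they work directly at the low regularity of Theorem \ref{main}.

\subsection{Statement of the results}

Besides Theorem \ref{main}, we reprove the three other theorems announced in the introduction of \cite{PTZ}. We keep their labels, and all numbering refers to the arXiv version of that paper. For $M>0$ and $L\in[-1,1]$, let
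$$
\Ub=\Big\{a\in L^\infty(\dO)\ \Big|\ |a|\leq M,\ \int_{\dO}a\,d\sigma=LM\sigma(\dO)\Big\},
$$
and let $\U$ be the set of its {\it bang-bang} elements, those with $|a|=M$ a.e. The problems under consideration are
\begin{gather}
\sup_{a\in\Ub}J_\infty(a),\tag{$\mathcal{P}_\infty$}\label{Pinf}\\
\sup_{a\in\U}J_\infty(a),\tag{$\mathcal{P}_\infty^{\rm bb}$}\label{Pbb}\\
\sup_{a\in\Ub}J_N(a).\tag{$\mathcal{P}_N$}\label{PN}
\end{gather}
The first and the third have solutions, because $\Ub$ is weak-star compact and both criteria are weak-star upper semicontinuous.

\paragraph{The truncated problem.} Genericity is made precise in Section \ref{secN}.

\begin{customthm}{A}\label{thA}
For each $N$ and for a generic analytic domain diffeomorphic to a ball, Problem \eqref{PN} has exactly one solution, and this solution is bang-bang.
\end{customthm}

\paragraph{The full problem.} Define
$$
\tilde a_{x_0}=\frac{LM\sigma(\dO)}{n|\Omega|}\,a_{x_0},\qquad
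\ell(x_0)=\Vert a_{x_0}\Vert_{L^\infty(\dO)},\qquad
L^c=\min\Big\{1,\frac{n|\Omega|}{\sigma(\dO)\inf_{\R^n}\ell}\Big\}.
$$

\begin{customthm}{B}\label{thB}
The value of \eqref{Pinf} is at most $c_\Omega LM\sigma(\dO)$. Some $\tilde a_{x_0}$ solves \eqref{Pinf} if and only if $|L|\leq L^c$, and the bound is then attained. If $\dO$ is $\mathcal{C}^{1,1}$, then $\ell(x_0)=\max_{x\in\dO}|x-x_0|$.
\end{customthm}

\begin{customthm}{D}\label{thD}
Under the assumptions (UB) and (QUEB) of Section \ref{secbb}, Problems \eqref{Pinf} and \eqref{Pbb} have the same value for every $L$.
\end{customthm}

\subsection{Structure of the article}

Section \ref{secinf} contains the entire proof of Theorem \ref{main}, from which Theorem \ref{thB} follows. Sections \ref{secbb} and \ref{secN} establish Theorems \ref{thD} and \ref{thA}, and are not needed for the main theorem. No result of \cite{PTZ} is used.

\section{Rellich densities and Problem \eqref{Pinf}}\label{secinf}

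\subsection{Preliminaries}

We use three textbook facts.

\begin{itemize}
\item {\bf Elliptic regularity} (\cite[Chapters 2 and 3]{Grisvard}, \cite[Chapter 9]{GT}). One has $\phi_j\in H^2(\Omega)$. If $\dO$ is $\mathcal{C}^{1,1}$, the $W^{2,p}$ estimates and Sobolev embeddings give $\Vert\phi_j\Vert_{\mathcal{C}^1(\overline\Omega)}\leq C\lambda_j^m$, with $C$ and $m$ independent of $j$.

\item {\bf Weyl's law} (\cite[Section XIII.15]{RS}). As $\lambda\to\infty$,
$$
\mathcal{N}(\lambda):=\#\{j\mid\lambda_j\leq\lambda\}\sim\frac{|\Omega|\,\lambda^{n/2}}{(4\pi)^{n/2}\,\Gamma(n/2+1)}.
$$

\item {\bf Maximum principle} (\cite{Davies}). The diagonal $p_t^D(y)$ of the Dirichlet heat kernel of an open set $D$ increases with $D$. Here $p_t^\Omega(y)=\sum_je^{-t\lambda_j}\phi_j(y)^2$. For a half-space $H$, reflection gives
\begin{equation}\label{half}
(4\pi t)^{n/2}p_t^H(y)=1-e^{-d^2/t}\leq d^2/t,\qquad d=\operatorname{dist}(y,\partial H).
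\end{equation}
\end{itemize}

Let us also recall where \eqref{rellich} comes from. Given a smooth vector field $V$ on $\R^n$, apply the divergence theorem to the $W^{1,1}$ field $2\langle V,\nabla\phi_j\rangle\nabla\phi_j+(\lambda_j\phi_j^2-|\nabla\phi_j|^2)V$. Since $\nabla\phi_j=(\dn\phi_j)\nu$ on $\dO$, we get
\begin{equation}\label{rellichV}
\int_{\dO}\langle V,\nu\rangle g_j\,d\sigma=\frac1{\lambda_j}\int_\Omega\Big(2\langle DV\nabla\phi_j,\nabla\phi_j\rangle+(\lambda_j\phi_j^2-|\nabla\phi_j|^2)\operatorname{div}V\Big)dx.
\end{equation}
As $\int_\Omega|\nabla\phi_j|^2=\lambda_j$, the choice $V=x-x_0$ gives \eqref{rellich}.

\subsection{Heat averages of the Neumann traces}

For $t>0$, define
$$
\boxed{k_t^\Omega=\sum_{j\geq1}\omega_j(t)\,g_j,\qquad\omega_j(t)=(4\pi t)^{n/2}\,t\lambda_je^{-t\lambda_j}>0.}
$$
By Weyl's law and dominated convergence, as $t\to0$,
\begin{equation}\label{mass}
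\sum_j\omega_j(t)=(4\pi t)^{n/2}\int_0^\infty(u-1)e^{-u}\mathcal{N}(u/t)\,du\longrightarrow\frac{n|\Omega|}{2}.
\end{equation}
Summing \eqref{rellich} with these weights, we obtain
\begin{equation}\label{balance}
\int_{\dO}a_{x_0}\,(1-k_t^\Omega)\,d\sigma\longrightarrow0.
\end{equation}
Termwise integration is allowed because $k_t^\Omega$ is bounded. This follows from the $\mathcal{C}^1$ estimate in the $\mathcal{C}^{1,1}$ case, and from the next lemma in the convex case.

\begin{lemma}\label{comp}
Let $t>0$.
\begin{enumerate}
\item[(i)] If $\Omega\subset\Omega'$ are bounded $\mathcal{C}^{1,1}$ domains, then $k_t^\Omega\leq k_t^{\Omega'}$ at every point of $\dO\cap\dO'$.
\item[(ii)] If $\Omega$ is convex, then $k_t^\Omega\leq1$ a.e.\ on $\dO$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x\in\dO$ and small $s>0$ one has $|\phi_j(x-s\nu(x))|\leq C\lambda_j^ms$. By dominated convergence,
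\begin{equation}\label{limit}
k_t^\Omega(x)=t(4\pi t)^{n/2}\lim_{s\downarrow0}s^{-2}\,p_t^\Omega(x-s\nu(x)).
\end{equation}
The same holds for $\Omega'$. The normals agree at a common boundary point, and $p_t^\Omega\leq p_t^{\Omega'}$.

(ii) Locally, $\Omega$ lies above a Lipschitz graph; let $e$ be the upward unit vector. The functions $\phi_j$ and $\partial_e\phi_j$ belong to $H^1(\Omega)$, so they tend to their traces along almost every vertical line. Hence, for a.e.\ $x$ on the graph and all $j$,
$$
s^{-1}\phi_j(x+se)\longrightarrow\langle e,\nu(x)\rangle\,\dn\phi_j(x)\qquad(s\downarrow0).
$$
Now $\Omega$ is contained in its tangent half-space at $x$, whose boundary is at distance $d=s|\langle e,\nu(x)\rangle|>0$ from $x+se$. By \eqref{half},
$$
t(4\pi t)^{n/2}\sum_je^{-t\lambda_j}\,\frac{\phi_j(x+se)^2}{d^2}\leq1,
$$
and Fatou's lemma gives $k_t^\Omega(x)\leq1$.
\end{proof}

Formula \eqref{limit} also shows that, for $\mathcal{C}^{1,1}$ domains, $k_t$ does not depend on the basis and is preserved by isometries. In particular, it is constant on each boundary sphere of a ball or of a spherical shell.

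\begin{proposition}\label{conv}
As $t\to0$, one has $k_t^\Omega\to1$ in $L^1(\dO)$.
\end{proposition}

\begin{proof}
{\bf Step 1: convex domains.} Take $x_0\in\Omega$. By convexity, $a_{x_0}\geq\delta:=\operatorname{dist}(x_0,\dO)>0$. Lemma \ref{comp}(ii) and \eqref{balance} give
$$
\delta\,\Vert1-k_t^\Omega\Vert_{L^1(\dO)}\leq\int_{\dO}a_{x_0}(1-k_t^\Omega)\,d\sigma\longrightarrow0.
$$
In particular, for every ball $B$, the constant $k_t^B$ tends to $1$.

\smallskip
{\bf Step 2: shells.} Let $S=\{r<|y|<R\}$, and let $k_t^{\rm in}$ and $k_t^{\rm out}$ be the values of $k_t^S$ on its inner and outer spheres. The shell is contained in $B(0,R)$ and contains a ball of diameter $R-r$ touching the outer sphere. Thus $k_t^{\rm out}\to1$, by Lemma \ref{comp}(i) and Step 1. For the domain $S$ and $x_0=0$, \eqref{balance} reads
$$
R^n(1-k_t^{\rm out})-r^n(1-k_t^{\rm in})\longrightarrow0.
$$
Therefore $k_t^{\rm in}\to1$ as well.

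\smallskip
{\bf Step 3: $\mathcal{C}^{1,1}$ domains.} Such a domain has interior and exterior tangent balls of a fixed radius $r$ at every $x\in\dO$. With $R=2r+\operatorname{diam}\Omega$ and $S$ as above,
$$
B(x-r\nu(x),r)\ \subset\ \Omega\ \subset\ x+r\nu(x)+S,
$$
and $x$ lies on all three boundaries. By Lemma \ref{comp}(i), $k_t^{B(0,r)}\leq k_t^\Omega(x)\leq k_t^{\rm in}$. Both bounds are independent of $x$ and tend to $1$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{thB}}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a smooth field $V$ with $\langle V,\nu\rangle\geq1$ a.e. In the convex case, take a multiple of $x-x_0$ with $x_0\in\Omega$; in the $\mathcal{C}^{1,1}$ case, take a uniform approximation of $2\nu$. Then \eqref{rellichV} bounds $\int_{\dO}g_j\,d\sigma$ independently of $j$, so $J_\infty(a)>-\infty$. Since the weights are positive,
$$
J_\infty(a)\sum_j\omega_j(t)\leq\int_{\dO}a\,k_t^\Omega\,d\sigma.
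$$
Letting $t\to0$, we obtain \eqref{ineq} from \eqref{mass} and Proposition \ref{conv}. Finally, by \eqref{rellich}, $J_\infty(\kappa a_{x_0})=2\kappa=c_\Omega\int_{\dO}\kappa a_{x_0}\,d\sigma$ for every $\kappa\in\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
We deduce it from Theorem \ref{main}, as is done in \cite{PTZ}. That theorem gives the upper bound, and shows that $\tilde a_{x_0}$ has the required integral and attains the bound. So $\tilde a_{x_0}$ is a solution exactly when $|\tilde a_{x_0}|\leq M$, that is, when $|L|\,\sigma(\dO)\,\ell(x_0)\leq n|\Omega|$.

The equivalence follows once we know that $\ell$ attains its infimum. The seminorm $\xi\mapsto\Vert\langle\xi,\nu\rangle\Vert_{L^\infty}$ is a norm on $\R^n$, because $\int_{\dO}\langle\xi,x\rangle\langle\xi,\nu\rangle\,d\sigma=|\xi|^2|\Omega|$. Hence the continuous function $\ell$ tends to infinity at infinity, and has a minimum.

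Lastly, $|a_{x_0}(x)|\leq|x-x_0|$. In the $\mathcal{C}^{1,1}$ case $a_{x_0}$ is continuous, and equality holds at a boundary point farthest from $x_0$, where $\nu$ is parallel to $x-x_0$.
\end{proof}

\begin{remark}[Beyond the threshold]
Theorem 3 of \cite{PTZ} states in addition that no density at all attains the bound of Theorem \ref{thB} when $|L|>L^c$. This additional clause is false.

Let $\Omega$ be the upper half of the unit disk, and $M=1$. At the two ends of the arc, $a_{x_0}$ has limits whose sum is $2$. So $\min\ell=\ell(0)=1$ and $L^c=\pi/(\pi+2)$. Take $x_0=(0,1/2)$ and set
$$
a=a_{x_0}=\tfrac12\ \text{ on the diameter},\qquad
a=a_{x_0}-\tfrac14\cos2\theta=\tfrac34-\tfrac12\sin\theta\,(1-\sin\theta)\ \text{ on the arc}.
$$
Then $0<a\leq3/4$ and $\int_{\dO}a\,d\sigma=\pi$. For the basis given by separation of variables, each $g_j$ is on the arc a positive multiple of some $\sin^2m\theta$, and $\int_0^\pi\cos2\theta\,\sin^2m\theta\,d\theta\leq0$. Hence $J_\infty(a)\geq2=c_\Omega\int_{\dO}a\,d\sigma$. The density $\frac43a$ is therefore admissible and attains the bound for $L=\frac43L^c<1$.
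\end{remark}

\section{The bang-bang problem \eqref{Pbb}}\label{secbb}

\subsection{Absence of a gap}

The two assumptions made in \cite[Theorem 4]{PTZ} are the following.
\begin{quote}
{\bf (UB)} There is $A>0$ such that $g_j\leq A$ a.e.\ for all $j$.

{\bf (QUEB)} $\int_{\dO}fg_j\,d\sigma\to c_\Omega\int_{\dO}f\,d\sigma$ for every continuous $f$.
\end{quote}
Theorem \ref{thD} is an immediate consequence of the following approximation property.

\begin{theorem}\label{nogap}
Assume (UB) and (QUEB). For every $a\in\Ub$ and every integer $m\geq1$, there is $b\in\U$ such that
$$
\sup_{j\geq1}\Big|\int_{\dO}(b-a)\,g_j\,d\sigma\Big|\leq\frac{2MA\sigma(\dO)+1}{m}.
$$
\end{theorem}

The proof in \cite{PTZ}, modeled on \cite{PTZ16}, improves a set iteratively by adding and removing small balls. We combine Lyapunov's convexity theorem with a gliding hump. In abstract form the underlying fact is due to Kadets and Schechtman \cite{KS}: the range of a nonatomic $c_0$-valued measure has convex closure. We prove what we need directly.

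\subsection{Proof of Theorem \ref{nogap}}

Lyapunov's theorem is used in the following form. Given a measurable set $E\subset\dO$ and finitely many $f_k\in L^1(E)$, there is $b:E\to\{-M,M\}$ with $\int_E(b-a)f_k\,d\sigma=0$ for all $k$. To see this, following Lindenstrauss \cite{Lin}, let $b$ be an extreme point of the nonempty, convex, weak-star compact set defined by these equations and $|b|\leq M$. Suppose that $|b|\leq M-\delta$ on a set of positive measure, for some $\delta>0$. That set supports a function $h\neq0$ with $|h|\leq\delta$ which annihilates all the $f_k$, and $b\pm h$ contradict extremality.

Split $\dO$ into sets $E_1,\dots,E_m$ of equal measure, and put $N_0=0$. Once $N_{i-1}$ is known, choose $b=\pm M$ on $E_i$ so that $h_i=(b-a)\chi_{E_i}$ satisfies
$$
\int_{\dO}h_i\,d\sigma=0,\qquad\int_{\dO}h_ig_j\,d\sigma=0\quad\text{for }j\leq N_{i-1}.
$$
By (UB) and density, the convergence in (QUEB) holds for all $f\in L^1(\dO)$. So we may choose $N_i>N_{i-1}$ such that $|\int_{\dO}h_ig_j\,d\sigma|\leq m^{-2}$ for $j>N_i$. After $m$ steps we have defined $b\in\U$.

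For a given $j$, at most one index $i$ satisfies $N_{i-1}<j\leq N_i$. By (UB), the corresponding term of $\sum_i\int_{\dO}h_ig_j\,d\sigma$ has modulus at most $2MA\sigma(\dO)/m$. Every other term has modulus at most $m^{-2}$. \qed

\section{The truncated problem \eqref{PN}}\label{secN}

\subsection{Generic uniqueness}

Fix integers $\alpha\geq2$ and $N\geq1$. As in \cite{PTZ}, let $\A$ be the set of domains with analytic boundary of the form $T(B(0,1))$, where $T$ is a $\mathcal{C}^\alpha$ diffeomorphism of $\R^n$. It carries the topology given by local $\mathcal{C}^\alpha$ convergence of the maps $T$. The precise form of Theorem \ref{thA} is the following (see \cite[Theorem 2]{PTZ}).

\begin{theorem}\label{generic}
The domains having the property below form an open dense subset of $\A$:
\begin{itemize}
\item[$(\mathcal{Q}_N)$] for every eigenbasis and every $L\in[-1,1]$, Problem \eqref{PN} has exactly one solution, and it is bang-bang.
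\end{itemize}
\end{theorem}

The reduction to the level sets of a switching function is that of \cite{PTZ}. There, density is obtained by continuation from a nearly rectangular domain along a path of domains with simple spectrum. We use instead a local perturbation, which allows multiple eigenvalues. It rests on the $H^{1/2}$ coercivity familiar from second shape derivatives (see \cite{DL,LNP}), in the following standard form.

\begin{lemma}\label{garding}
Let $\Omega$ be smooth and $\lambda>0$. There is $C>0$ such that every $w\in\mathcal{C}^\infty(\overline\Omega)$ with $(\Delta+\lambda)w=0$ satisfies
$$
\int_{\dO}w\,\dn w\,d\sigma\geq C^{-1}\Vert w\Vert_{H^{1/2}(\dO)}^2-C\Vert w\Vert_{L^2(\dO)}^2.
$$
\end{lemma}

\begin{proof}
The left side equals $\Vert w\Vert_{H^1(\Omega)}^2-(1+\lambda)\Vert w\Vert_{L^2(\Omega)}^2$. Neither side changes when we add to $w$ an element of $K=\ker(\Delta+\lambda)\cap H^1_0(\Omega)$, so we may assume $w\perp K$ in $L^2(\Omega)$. For such solutions,
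$$
(1+\lambda)\Vert w\Vert_{L^2(\Omega)}^2\leq\tfrac12\Vert w\Vert_{H^1(\Omega)}^2+C\Vert w\Vert_{L^2(\dO)}^2.
$$
Otherwise there would be a sequence of them, normalized in $L^2(\Omega)$ and bounded in $H^1(\Omega)$, with traces tending to $0$. A limit point would be a unit vector of $K\cap K^\perp$. The trace theorem now gives the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{generic}}

Call $\Omega\in\A$ {\it critical} if, for some eigenbasis, some convex combination $\sum_{j\leq N}\beta_jg_j$ is constant on $\dO$. By \eqref{rellich}, the constant is $c_\Omega$.

\paragraph{Step 1: $(\mathcal{Q}_N)$ holds exactly when $\Omega$ is not critical.}
If $\Omega$ is critical and $L=0$, then $J_N\leq0$ on $\Ub$ for the corresponding basis. So $a=0$ is a solution, and it is not bang-bang.

Suppose that $\Omega$ is not critical. By the minimax theorem, there is a convex combination $\varphi$ of $g_1,\dots,g_N$ such that $\max_{\Ub}J_N=\max_{a\in\Ub}\int_{\dO}a\varphi\,d\sigma$. Since $J_N(a)\leq\int_{\dO}a\varphi\,d\sigma$, every solution of \eqref{PN} maximizes this integral. The function $\varphi$ is analytic \cite{MN} and nonconstant on the connected manifold $\dO$, so its level sets are negligible. We can thus choose $\Lambda$ such that $b=M\operatorname{sgn}(\varphi-\Lambda)$ belongs to $\U$. Any other $a\in\Ub$ satisfies
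$$
\int_{\dO}(b-a)\varphi\,d\sigma=\int_{\dO}(b-a)(\varphi-\Lambda)\,d\sigma>0,
$$
so $b$ is the only solution.

\paragraph{Step 2: critical domains form a closed set.}
Let critical domains $T_k(B(0,1))$ converge to $\Omega$. Their eigenvalues converge, by the min-max principle. Pulled back to the ball, their Laplacians are uniformly elliptic with uniformly convergent continuous coefficients. The first $N$ eigenfunctions, pulled back, are therefore bounded in $W^{2,p}$ for every finite $p$. Along a subsequence they converge in $\mathcal{C}^1$ up to the boundary, and the weights $\beta_j$ converge too. The limits give orthonormal eigenfunctions of $\Omega$ for $\lambda_1,\dots,\lambda_N$, and the identity defining criticality passes to the limit.

\paragraph{Step 3: this set has empty interior.}
Assume that all domains near some $\Omega\in\A$ are critical. Let $E$ be the sum of the eigenspaces of $\Omega$ with eigenvalue at most $\lambda_N$. Let $X$ be the space of analytic functions $v$ on $\dO$ such that
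\begin{equation}\label{orth}
\int_{\dO}v\,d\sigma=0,\qquad\int_{\dO}v\,\dn\phi\,\dn\psi\,d\sigma=0\quad\text{for all }\phi,\psi\in E.
\end{equation}
These are finitely many linear conditions, so $\dim X=\infty$. We shall prove that
\begin{equation}\label{absurd}
\Vert v\Vert_{H^{1/2}(\dO)}\leq C\Vert v\Vert_{L^2(\dO)}\qquad\text{for all }v\in X,
\end{equation}
where $C$ denotes constants depending only on $\Omega$ and $N$. This contradicts the compactness of the embedding $H^{1/2}(\dO)\subset L^2(\dO)$.

Fix $v\in X$. Extend $v\nu$ to a smooth compactly supported field $V$ with $(DV)\nu=0$ on $\dO$, and put $\Phi_s=\operatorname{Id}+sV$. For small $s>0$, the domain $\Omega_s=\Phi_s(\Omega)$ belongs to $\A$ and is critical. Let $\phi_j^s$, $\lambda_j^s$, $\beta_j^s$ be the corresponding eigenfunctions, eigenvalues and weights, and set $\gamma_j^s=\beta_j^s/\lambda_j^s$. By the min-max principle, $\lambda_j^s=\lambda_j+O(s)$. The functions $u_j^s=\phi_j^s\circ\Phi_s$ solve $(\Delta_s+\lambda_j^s)u_j^s=0$ in $\Omega$, where
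$$
\Delta_s=\Delta+s(\partial_V\Delta-\Delta\partial_V)+O(s^2),\qquad\partial_V=\langle V,\nabla\rangle.
$$
By elliptic regularity they are bounded in every $\mathcal{C}^k(\overline\Omega)$.

Write $u_j^s=\psi_j^s+sz_j^s$, where $\psi_j^s\in E$ is the orthogonal projection of $u_j^s$ on the eigenspace of $\lambda_j$. The function $z_j^s$ is orthogonal to that eigenspace, vanishes on $\dO$, and solves
\begin{equation}\label{eqz}
(\Delta+\lambda_j)z_j^s=-s^{-1}(\Delta_s-\Delta+\lambda_j^s-\lambda_j)u_j^s.
\end{equation}
It is therefore bounded in every $\mathcal{C}^k(\overline\Omega)$ as well. Along a sequence $s\to0$ we may assume that $\psi_j^s\to\psi_j$ and $z_j^s\to z_j$ smoothly, that $\gamma_j^s\to\gamma_j\geq0$, and that $(\lambda_j^s-\lambda_j)/s\to\mu_j$. Each $\psi_j$ is a unit vector of $E$, and $\sum_j\gamma_j\leq1/\lambda_1$.

Because $(DV)\nu=0$, one has $|\nabla\phi_j^s|^2\circ\Phi_s=(\dn u_j^s)^2(1+O(s^2))$ on $\dO$. Criticality of $\Omega_s$ thus reads
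$$
\sum_j\gamma_j^s\,(\dn\psi_j^s+s\,\dn z_j^s)^2=c_{\Omega_s}+O(s^2)\qquad\text{on }\dO.
$$
We pass to the limit in this identity, first as it stands, and then after integrating it against $v/(2s)$ and using \eqref{orth}. This gives
\begin{equation}\label{two}
\sum_j\gamma_j(\dn\psi_j)^2=c_\Omega,\qquad\sum_j\gamma_j\int_{\dO}v\,\dn\psi_j\,\dn z_j\,d\sigma=0.
\end{equation}

Set $w_j=\partial_V\psi_j-z_j$. On $\dO$ we have $w_j=v\,\dn\psi_j$ and $\dn w_j=v\,D^2\psi_j(\nu,\nu)-\dn z_j$. The limit of \eqref{eqz} is $(\Delta+\lambda_j)w_j=\mu_j\psi_j$. Green's formula and \eqref{orth} give $\mu_j=-\int_{\dO}v(\dn\psi_j)^2d\sigma=0$, so Lemma \ref{garding} applies to $w_j$. By the second identity in \eqref{two},
$$
\sum_j\gamma_j\int_{\dO}w_j\,\dn w_j\,d\sigma=\sum_j\gamma_j\int_{\dO}v^2\,\dn\psi_j\,D^2\psi_j(\nu,\nu)\,d\sigma\leq C\Vert v\Vert_{L^2(\dO)}^2.
$$
The constant does not depend on $v$, since the unit sphere of $E$ is bounded in every $\mathcal{C}^k(\overline\Omega)$. Lemma \ref{garding} yields
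$$
\sum_j\gamma_j\Vert w_j\Vert_{H^{1/2}(\dO)}^2\leq C\Vert v\Vert_{L^2(\dO)}^2.
$$
By the first identity in \eqref{two}, $v=c_\Omega^{-1}\sum_j\gamma_j(\dn\psi_j)w_j$ on $\dO$. Multiplication by $\dn\psi_j$ has norm at most $C$ on $H^{1/2}(\dO)$, so \eqref{absurd} follows from the Cauchy--Schwarz inequality. \qed

\end{document}
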